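\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{Almost 1-1 extensions with the same invariant measures: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cortez and G\'omez state that, for an infinite residually finite group, any minimal extension of a minimal equicontinuous Cantor system with a free orbit can be replaced by a minimal almost 1-1 extension with the same invariant probability measures. We give a short proof of this theorem, made of one inductive choice of towers and one lemma on limit points. The proof does not need the base to be equicontinuous, and the bijection it gives between the spaces of invariant measures is always a homeomorphism.
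\end{abstract}

\maketitle

\section{Introduction}

Furstenberg and Weiss \cite{FW89} showed that, from the point of view of measure theory, the almost 1-1 extensions of a non-periodic minimal system are as rich as its transitive extensions (see also \cite{W12}). Their construction carries the invariant measures of a given extension into a minimal almost 1-1 extension, but the latter may have other invariant measures as well. For actions of $\ZZ$ over a symbolic or strictly ergodic base, Downarowicz and Lacroix \cite{DL98} showed that new measures can be avoided. The main theorem of Cortez and G\'omez \cite[Theorem 1]{CG24} asserts the same for minimal extensions of odometers with a free orbit, over any infinite residually finite group.

The purpose of this note is to prove their theorem in a simpler way. We obtain it in the following form.

\begin{theo}\label{main}
Let $G$ be a countably infinite residually finite group, let $(Z,G)$ be a minimal Cantor system with a free orbit, and let $\pi:Y\to Z$ be a factor map from a minimal system $(Y,G)$. There are a minimal system $(X,G)$, an almost 1-1 factor map $\tau:X\to Z$ and a Borel equivariant map $\psi:Y\to X$ with these properties:
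\begin{enumerate}
\item $\tau\circ\psi=\pi$.
\item $\psi$ is injective on $\pi^{-1}(\tilde Z)$, for an invariant Borel set $\tilde Z\subseteq Z$ that has full measure for every invariant probability measure of $(Z,G)$.
\item The map $\psi^*(\mu)=\mu\circ\psi^{-1}$ is an affine homeomorphism from $\M(Y,G)$ onto $\M(X,G)$.
\item If $Y$ is a Cantor set, then so is $X$.
\end{enumerate}
\end{theo}

In \cite{CG24} the system $(Z,G)$ is also equicontinuous, hence uniquely ergodic, and $\psi^*$ is claimed to be continuous only when $Y$ is a Cantor set. So Theorem \ref{main} contains all of \cite[Theorem 1]{CG24}.

The outline of the construction is that of \cite{FW89} and \cite{CG24}. Over a sequence of thin towers in $Z$, the orbits of $Y$ are overwritten with longer and longer pieces of one fixed orbit. The difficulty is the surjectivity of $\psi^*$: in the closure, the seams between different pieces could carry new invariant measures. We handle this with two devices. We keep the seams of different towers far apart, so that a limit point sees at most one seam coming from arbitrarily high towers. Along each seam we also write a piece of an orbit of an auxiliary system $W$. An invariant measure charging the limit seams would then produce an invariant measure on $W$ charging a set which is null for all of them.

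This argument needs no structure theory of odometers, no nested fundamental domains and no approximation of the measures of $X$ by measures on $Y$. It also avoids an exchange of limits in \cite{CG24} that we were unable to justify (Remark \ref{exchange}). Beyond basic topology and measure theory, it uses only the two characterizations of amenability recalled in Section \ref{background}. Keeping boundaries apart is the idea behind the ``toast'' of Borel combinatorics, which goes back to Conley and Miller \cite{CM16}. The random order in Lemma \ref{auxiliary} is Broder's min-hash trick \cite{Br97}; it stands in for the periodic F{\o}lner tilings of Weiss \cite{W01}.

For completeness we also derive the application given in \cite[Theorem 2]{CG24}.

\begin{theo}\label{toeplitz}
If $G$ is countable, residually finite and non-amenable, then each minimal equicontinuous Cantor system $(Z,G)$ with a free orbit is the maximal equicontinuous factor of a Toeplitz subshift that has no invariant probability measure.
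\end{theo}

Section \ref{background} fixes the terminology, and Section \ref{towers} constructs the towers. Theorem \ref{main} is proved in Section \ref{proof-main} and Theorem \ref{toeplitz} in Section \ref{proof-toeplitz}.

\section{Definitions and background.}\label{background}

Throughout, $G$ is a countably infinite residually finite group. A \emph{system} $(X,G)$ is an action of $G$ by homeomorphisms on a non-empty compact metric space. All metrics are denoted by $d$. The system is \emph{minimal} if all orbits are dense, and it \emph{has a free orbit} if some point has trivial stabilizer. A \emph{factor map} is a continuous equivariant surjection. It is \emph{almost 1-1} if the points with exactly one preimage are dense. For a compact metrizable space $\Sigma$, we let $G$ act on $\Sigma^G$ by $(hx)(g)=x(gh)$.

We write $\M(X,G)$ for the set of invariant Borel probability measures of $(X,G)$. It is weak$^*$ compact, and it may be empty. We use two standard facts.
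\begin{itemize}
\item (F{\o}lner's criterion.) If $G$ is amenable, then for every finite $E\subseteq G$ and $\varepsilon>0$ there is a non-empty finite $D\subseteq G$ with $|De\,\triangle\, D|\le\varepsilon|D|$ for all $e\in E$.
\item (\cite{GH97}.) If $G$ is not amenable, then there is a Cantor system $(W,G)$ with $\M(W,G)=\emptyset$.
\end{itemize}

We call a map $p:G\to G$ \emph{bounded} if there is a finite set $L\subseteq G$ with $p(g)\in Lg$ for all $g\in G$. Bounded maps have finite fibers, and a composition of bounded maps is bounded.

\section{Sequences of towers.}\label{towers}

Let $\pi:Y\to Z$ be as in Theorem \ref{main}. Fix $z_0\in Z$ with trivial stabilizer, a point $y_0\in\pi^{-1}\{z_0\}$, and finite sets $1_G\in F_1\subseteq F_2\subseteq\cdots$ whose union is $G$. This section is devoted to the following statement.

\begin{proposition}\label{sequence}
There are a totally disconnected system $(W,G)$, a point $w_0\in W$ and, for each $n\ge1$, a finite set $S_n\supseteq F_n$, a clopen neighborhood $V_n$ of $z_0$ and a closed set $B_n\subseteq W$, such that the following holds with $U_0=\emptyset$ and $U_n=\bigcup_{m\le n}S_mV_m$.
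\begin{itemize}
\item[(P1)] The sets $gV_n$, $g\in F_nS_n$, are pairwise disjoint and have diameter less than $1/n$.
\item[(P2)] $\nu(S_nV_n)\le 2^{-n-1}$ for all $\nu\in\M(Z,G)$, and $\lambda(B_n)\le2^{-n}$ for all $\lambda\in\M(W,G)$.
\item[(P3)] For each $y\in Y$ there is $h\in G$ such that $F_nh\subseteq S_n$, $d(hy_0,y)<1/n$ and, for every $g\in F_n$, we have $ghz_0\in U_{n-1}$ if and only if $g\pi(y)\in U_{n-1}$.
\item[(P4)] If $m<n$, $s\in S_n$ and $F_ms\not\subseteq S_n$, then $sV_n\cap F_mS_mV_m=\emptyset$ and $sw_0\in B_m$.
\end{itemize}
\end{proposition}

Property (P3) only asks that $S_n$ be large. Property (P4) says that the boundary of the $n$-th tower stays away from the earlier towers and is sent into small subsets of $W$. The system $W$ comes from the next lemma, which is the only place in the proof of Theorem \ref{main} where residual finiteness is used.

\begin{lemma}\label{auxiliary}
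There are a totally disconnected system $(W,G)$ and a point $w_0\in W$ with the following property. For every finite set $E\ni1_G$ and every $\varepsilon>0$, there are a closed set $B\subseteq W$ and a bounded map $t:G\to G$ such that $\lambda(B)\le\varepsilon$ for all $\lambda\in\M(W,G)$, and $t$ is constant on $Eg$ whenever $gw_0\notin B$.
\end{lemma}

\begin{proof}
If $G$ is not amenable, take a Cantor system $W$ without invariant measures, any $w_0$, $B=W$ and $t=\mathrm{id}$.

If $G$ is amenable, take a decreasing sequence $(\Gamma_k)$ of normal subgroups of finite index with trivial intersection. Let $W=\varprojlim G/\Gamma_k$ and $w_0=(\Gamma_k)_k$. By F{\o}lner's criterion there is a non-empty finite set $D$ such that $D'=\bigcap_{e\in E}De$ satisfies $|D'|\ge(1-\varepsilon)|DE|$. Choose $k$ such that $DE$ injects into $G/\Gamma_k$.

Given a linear order on the finite group $G/\Gamma_k$, let $t(g)$ be the element of $Dg$ with the least coset. This is a bounded map. Call $g$ \emph{good} if the element of $DEg$ with the least coset lies in $D'g$. In that case this element equals $t(eg)$ for every $e\in E$, so $t$ is constant on $Eg$. Being good depends only on $g\Gamma_k$, and for a uniformly random order it has probability $|D'|/|DE|\ge1-\varepsilon$. Hence, for some order, the proportion of cosets that are not good is at most $\varepsilon$. Let $B$ be the preimage of these cosets in $W$. Since every $\lambda\in\M(W,G)$ projects to the uniform measure on $G/\Gamma_k$, we have $\lambda(B)\le\varepsilon$.
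\end{proof}

\begin{proof}[Proof of Proposition \ref{sequence}]
Take $W$ and $w_0$ from Lemma \ref{auxiliary}. Together with $S_n$, $V_n$ and $B_n$, we construct bounded maps $p_n:G\to G$, starting from $p_0=\mathrm{id}$, such that $p_n$ is constant on the fibers of $p_{n-1}$ and
\begin{equation}\label{constant}
p_n\text{ is constant on }F_ng\quad\text{whenever}\quad gz_0\in F_nS_nV_n\ \text{ or }\ gw_0\notin B_n.
\end{equation}
Suppose that the steps before $n$ are done, and let $L\ni1_G$ be a finite set with $p_{n-1}(g)\in Lg$ for all $g$.

\smallskip
\emph{Choice of $S_n$.} The sets $g^{-1}\pi^{-1}(U_{n-1})$, $g\in F_n$, generate a finite clopen partition of $Y$. As the orbit of $y_0$ is dense, there is a finite set $H\ni 1_G$ such that each $y\in Y$ is at distance less than $1/n$ from a point of $Hy_0$ in the same atom. Let $S_n$ be the union of the fibers of $p_{n-1}$ that meet $F_nH$. This set is finite, contains $F_n$ and satisfies (P3).

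\smallskip
\emph{Choice of $V_n$.} Put $Q=LF_nF_nS_n$. Since $z_0$ has trivial stabilizer, any small enough clopen neighborhood $V_n$ of $z_0$ satisfies:
\begin{itemize}
\item the sets $gV_n$, $g\in Q$, are pairwise disjoint and have diameter less than $1/n$;
\item $V_n$ has $2^{n+1}|S_n|$ pairwise disjoint translates;
\item $sV_n\cap F_mS_mV_m=\emptyset$ for all $m<n$ and $s\in S_n$ with $sz_0\notin F_mS_mV_m$.
\end{itemize}
The first two conditions give (P1) and the first half of (P2). Let $m$ and $s$ be as in (P4). Since $S_n$ is a union of fibers of $p_m$, the map $p_m$ is not constant on $F_ms$. By \eqref{constant} we get $sz_0\notin F_mS_mV_m$ and $sw_0\in B_m$, and the third condition gives (P4).

\smallskip
\emph{Choice of $B_n$ and $p_n$.} The sets $Qh$ with $hz_0\in V_n$ are pairwise disjoint, by the first condition on $V_n$. Let $q:G\to G$ send each such set $Qh$ to $h$ and fix all other elements, so that $q(g)\in Q^{-1}g$ for all $g$. Lemma \ref{auxiliary}, applied to $E=Q^{-1}LF_n$ and $\varepsilon=2^{-n}$, gives a set $B_n$ as in (P2) and a bounded map $t$. Put $p_n=t\circ q\circ p_{n-1}$. If $gz_0\in F_nS_nV_n$, then $g\in F_nS_nh$ for some $h$ with $hz_0\in V_n$, so $p_{n-1}(F_ng)$ lies in $Qh$, where $q$ is constant. If $gw_0\notin B_n$, then $q(p_{n-1}(F_ng))$ lies in $Eg$, where $t$ is constant. This proves \eqref{constant}.
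\end{proof}

\section{Proof of Theorem \ref{main}.}\label{proof-main}

We keep the objects of Proposition \ref{sequence}. The open set $U=\bigcup_nU_n$ contains the orbit of $z_0$, because $F_n\subseteq S_n$. To each $z\in U$ we attach
\begin{itemize}
\item its \emph{level} $\ell(z)$, the least $n$ such that $z\in S_nV_n$;
\item its \emph{position} $s(z)$, the unique $s\in S_{\ell(z)}$ such that $z\in sV_{\ell(z)}$;
\item its \emph{depth} $j(z)$, the least $j$ such that $F_js(z)\not\subseteq S_{\ell(z)}$.
\end{itemize}
The depth is finite because $G$ is infinite. These three functions are locally constant on $U$.

\subsection{Construction of the Borel map.}

Let $(\NN\times W)\cup\{\infty\}$ be the one-point compactification of $\NN\times W$, and let $\Sigma$ be its product with $Y$, in the order $\Sigma=Y\times((\NN\times W)\cup\{\infty\})$. Define $c:U\to\Sigma$ and $f:Y\to\Sigma$ by
$$
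c(z)=\big(s(z)y_0,\ (j(z),s(z)w_0)\big),\qquad
f(y)=\begin{cases}c(\pi(y))&\text{if }\pi(y)\in U,\\ (y,\infty)&\text{otherwise,}\end{cases}
$$
and define the equivariant map
$$
\psi:Y\to Z\times\Sigma^G,\qquad \psi(y)=\big(\pi(y),(f(gy))_{g\in G}\big).
$$
Using the clopen set $U_n$ instead of $U$ in the definition of $f$, we get continuous maps $\psi_n$ that converge pointwise to $\psi$. Hence $\psi$ is Borel.

Let $X$ be the orbit closure of $\psi(y_0)$, and let $\tau:X\to Z$ be the first projection. For every $(z,x)\in X$ there is a sequence $(z_i)$ in the orbit of $z_0$ such that
\begin{equation}\label{limit}
z=\lim_i z_i\qquad\text{and}\qquad x(g)=\lim_i c(gz_i)\quad\text{for all }g\in G.
\end{equation}
Since $c$ is locally constant, it follows that
\begin{equation}\label{filled}
x(g)=c(gz)\quad\text{whenever }gz\in U.
\end{equation}

\begin{proposition}\label{borel}
The system $(X,G)$ is minimal, $\tau$ is an almost 1-1 factor map, and $\psi(Y)\subseteq X$. If $Y$ is a Cantor set, then so is $X$.
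\end{proposition}

\begin{proof}
By \eqref{filled}, $\tau^{-1}\{z_0\}=\{\psi(y_0)\}$. Every non-empty closed invariant subset of $X$ projects onto $Z$, so it contains $\psi(y_0)$ and equals $X$. Thus $X$ is minimal and $\tau$ is an almost 1-1 factor map. If $Y$ is a Cantor set, then $X$ is totally disconnected. Being infinite and minimal, $X$ has no isolated points.

Given $y\in Y$, let $h_n$ be the element provided by (P3) at step $n$, so that $h_ny_0\to y$. To see that $\psi(h_ny_0)\to\psi(y)$, we check that $c(gh_nz_0)\to f(gy)$ for each $g\in G$. If $g\pi(y)\in U$, this holds because $c$ is locally constant. Otherwise (P3) shows that, for large $n$, the point $gh_nz_0$ has level $n$ and position $gh_n$. Its depth exceeds $k$ as soon as $F_kg\subseteq F_n$. Hence $c(gh_nz_0)\to(gy,\infty)=f(gy)$.
\end{proof}

\subsection{The affine homeomorphism.}

Let $(z,x)\in X$ and write $x(g)=(y_g,\xi_g)$. We say that $g\in G$ is a \emph{hole} of $(z,x)$ if $gz\notin U$. A hole $g$ is \emph{marked} if $\xi_g\ne\infty$, and then we write $\xi_g=(j_g,w_g)$.

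\begin{lemma}\label{holes}
Let $g$ and $h$ be holes of $(z,x)\in X$.
\begin{enumerate}
\item[(a)] $\pi(y_g)=gz$. If $g$ is marked, then $w_g\in B_k$ for every $k\ge j_g$.
\item[(b)] If neither hole is marked, then $g^{-1}y_g=h^{-1}y_h$. If both are marked, then $g^{-1}w_g=h^{-1}w_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(z_i)$ as in \eqref{limit}. Let $\ell_i$ and $s_i$ be the level and position of $gz_i$, and let $\ell_i'$ and $s_i'$ be those of $hz_i$. The sets $U_n$ are closed and contain neither $gz$ nor $hz$, so $\ell_i\to\infty$ and $\ell_i'\to\infty$.

(a) By (P1), $d(s_iz_0,gz_i)<1/\ell_i$, so $\pi(y_g)=\lim s_iz_0=gz$. Suppose that $g$ is marked and $k\ge j_g$. For large $i$ we have $j(gz_i)=j_g$ and $\ell_i>k$. Thus $F_ks_i\not\subseteq S_{\ell_i}$, and $s_iw_0\in B_k$ by (P4). Since $B_k$ is closed, $w_g\in B_k$.

(b) After passing to a subsequence and possibly exchanging $g$ and $h$, we may assume that $\ell_i\le\ell_i'$ for all $i$. Put $a=hg^{-1}$, so that $hz_i\in as_iV_{\ell_i}$. Along a further subsequence, one of two cases occurs.

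\emph{Case 1: $as_i\in S_{\ell_i}$ for all $i$.} Then $\ell_i'=\ell_i$ and $s_i'=as_i$. In the limit, $y_h=ay_g$, and $w_h=aw_g$ if both holes are marked. These are the required equalities.

\emph{Case 2: $as_i\notin S_{\ell_i}$ for all $i$.} Choose $k$ with $a\in F_k$. Then $j(gz_i)\le k$, so $g$ is marked. When $\ell_i\ge k$, the point $hz_i$ lies in $F_{\ell_i}S_{\ell_i}V_{\ell_i}$, and by (P1) it does not lie in $S_{\ell_i}V_{\ell_i}$. Therefore $\ell_i'>\ell_i$, and (P4) gives $F_{\ell_i}s_i'\subseteq S_{\ell_i'}$, that is, $j(hz_i)>\ell_i$. So $h$ is not marked, and there is nothing to prove.
\end{proof}

Let $\tilde Z$ be the set of points of $Z$ whose orbit is not contained in $U$, and let $N$ be the set of points of $X$ that have a marked hole. Put $\tilde Y=\pi^{-1}(\tilde Z)$ and $\tilde X=\tau^{-1}(\tilde Z)\setminus N$. All these sets are Borel and invariant.

\begin{proposition}\label{isomorphism}
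The sets $\tilde Z$, $\tilde Y$ and $\tilde X$ have full measure for every invariant probability measure of $Z$, $Y$ and $X$, respectively. Moreover, $\psi$ restricts to a bijection $\tilde Y\to\tilde X$ with Borel inverse.
\end{proposition}

\begin{proof}
By (P2), $\nu(U)\le1/2$ for every $\nu\in\M(Z,G)$. If some invariant measure charged the invariant set $Z\setminus\tilde Z\subseteq U$, its normalized restriction to that set would violate this bound. So $\tilde Z$, $\tilde Y$ and $\tau^{-1}(\tilde Z)$ have full measure.

Let $\mu\in\M(X,G)$. For $(z,x)\in N$, put $\omega(z,x)=g^{-1}w_g$, where $g$ is any marked hole. By Lemma \ref{holes}(b), this defines a Borel equivariant map $\omega:N\to W$. The image of $\mu|_N$ under $\omega$ is an invariant measure of mass at most $1$, so (P2) gives $\mu(\omega^{-1}(B_k))\le2^{-k}$. Let $N_r$ be the set of points for which $1_G$ is a marked hole with $j_{1_G}=r$. By Lemma \ref{holes}(a), $N_r\subseteq\omega^{-1}(B_k)$ for all $k\ge r$, hence $\mu(N_r)=0$. The translates of the sets $N_r$ cover $N$, so $\mu(N)=0$ and $\mu(\tilde X)=1$.

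A point $(z,x)\in\tilde X$ has holes, and none of them is marked. By Lemma \ref{holes}, the point $\theta(z,x)=g^{-1}y_g$ does not depend on the hole $g$, and it lies over $z$. The map $\theta:\tilde X\to\tilde Y$ is Borel. For $y=\theta(z,x)$, we have $x(g)=(gy,\infty)=f(gy)$ at every hole, and $x(g)=f(gy)$ elsewhere by \eqref{filled}. Thus $\psi(\theta(z,x))=(z,x)$. Conversely, if $y\in\tilde Y$, then $\psi(y)\in X$ takes the value $(gy,\infty)$ at each hole $g$, so $\psi(y)\in\tilde X$ and $\theta(\psi(y))=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Property (1) holds by definition. Propositions \ref{borel} and \ref{isomorphism} give everything else except the continuity of the affine bijection $\psi^*$ and of its inverse. As $\M(Y,G)$ is compact, it is enough to treat $\psi^*$.

Let $\varphi$ be a continuous function on $Z\times\Sigma^G$ that depends only on $z$ and on the coordinates of $x$ in a finite set $F$. Then $\varphi(\psi(y))=\varphi(\psi_n(y))$ unless $g\pi(y)\in U\setminus U_n$ for some $g\in F$. By (P2),
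$$
\left|\int\varphi\circ\psi\,d\mu-\int\varphi\circ\psi_n\,d\mu\right|\le 2^{-n}|F|\,\|\varphi\|_\infty\quad\text{for all }\mu\in\M(Y,G).
$$
So $\mu\mapsto\int\varphi\,d\psi^*(\mu)$ is a uniform limit of continuous functions. The restrictions of such $\varphi$ are dense in $C(X)$, hence $\psi^*$ is continuous.
\end{proof}

\begin{remark}\label{exchange}
In the March 2024 version of \cite{CG24}, the surjectivity of $\psi^*$ rests on Proposition 32 (Section 4.2). Its proof uses an inequality of the form
$$
\limsup_i\sum_{m>k}\mu_i(O_m)\le\sum_{m>k}\limsup_i\mu_i(O_m),
$$
where $(\mu_i)$ converges weakly, the $O_m$ are clopen sets with dense union in $Y$, and the right-hand side is small. This does not follow from weak convergence. Indeed, every probability measure is a limit of measures carried by that union, and for those the left-hand side is at least $1$. We do not know whether the proposition holds for the extension built in \cite{CG24}. Our extension differs from that one by property (P4) and by the marks.
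\end{remark}

\section{Proof of Theorem \ref{toeplitz}.}\label{proof-toeplitz}

This is a condensed form of the deduction in \cite[Section 5]{CG24}. It uses the following known facts \cite{CP08,Kr10}: a minimal equicontinuous Cantor system $(Z,G)$ has an almost 1-1 extension that is a minimal subshift, and every such extension is a Toeplitz subshift with maximal equicontinuous factor $Z$. Fix such an extension $T$.

\begin{proof}[Proof of Theorem \ref{toeplitz}]
Let $W$ be a Cantor system without invariant measures, and let $Y$ be a minimal subset of $Z\times W$. Then $Y$ is a Cantor set and $\M(Y,G)=\emptyset$. Theorem \ref{main} gives a minimal Cantor almost 1-1 extension $X$ of $Z$ with $\M(X,G)=\emptyset$. By Baire's theorem, some $z\in Z$ has a single preimage in both $X$ and $T$. Let $X'$ be a minimal subset of the fibered product $X\times_ZT$. It has a single point over $z$, and it has no invariant measure because it factors onto $X$.

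Take a refining sequence of finite clopen partitions of $X'$ that generates the topology, the first of which determines the symbol of the $T$-coordinate at $1_G$. Coding by these partitions presents $X'$ as an inverse limit of minimal subshifts $X_k$, with factor maps $X'\to X_k\to T\to Z$. Each $X_k$ has a single point over $z$, so it is a Toeplitz subshift with maximal equicontinuous factor $Z$. If every $X_k$ had an invariant probability measure, then by compactness so would $X'$. Hence some $X_k$ has none.
\end{proof}

\end{document}
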